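# Large rigid subgraphs on the line by counting paths of length two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini and Tzalik proved that a graph with $n$ vertices and $m\ge Cn^{3/2}$ edges has an induced subgraph on $\Omega(m/n)$ vertices that is globally rigid on the line. We give a self-contained half-page proof: the copies of $K_{2,3}$ through a single edge already span such a subgraph. The proof gives $C=1$, and its bound $2m/n-n^2/m$ is asymptotically optimal when $m\gg n^{3/2}$. As complements, we prove a sharp bound valid at all densities, and give short proofs of the other three theorems in Benjamini and Tzalik's introduction.

## 1. Introduction

A graph $G$ is *globally rigid* (in $\mathbb R$) if, whenever two injective maps $f,g:V(G)\to\mathbb R$ satisfy
$$|f(x)-f(y)|=|g(x)-g(y)| \tag{1}$$
for every edge $xy$, they satisfy (1) for every pair $x,y$. No genericity is assumed.

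### Previous results

The main extremal theorem of Benjamini and Tzalik [BT, Theorem 1] is the following.

> There is a constant $C$ such that every graph with $n$ vertices and $m\ge Cn^{3/2}$ edges has a globally rigid induced subgraph on $\Omega(m/n)$ vertices.

It is a key input to the hitting-time theorem of Girão, Illingworth, Michel, Powierski and Scott [GIMPS]. We know of two earlier proofs.

* **Benjamini and Tzalik** repeatedly join pairs of vertices that have three common neighbours. They find a large clique in the resulting closure by a separate theorem, whose proof uses degree pruning, Corrádi's lemma and an exchange argument on a maximum independent set. An induction along the closure sequence then turns the clique into a rigid subgraph of the original graph.
* **Portier** [P, Theorems 1.2–1.4] proves stronger statements. There is always a globally rigid subgraph on at least $4m/(n\log_2 n)$ vertices, and there is one on $\Omega_\delta(m/n)$ vertices if $m\ge n^{1+\delta}$. Hypercubes show that the logarithm is needed in general. His lower bounds go through Garamvölgyi's characterisation of global rigidity by edge colourings [G, Theorem 2.4].

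### What is new

Our main contribution is a direct proof of the Benjamini–Tzalik theorem, in the following explicit form.

**Theorem 1.** *Let $G$ have $n$ vertices and $m\ge1$ edges. For an edge $uv$, let $S_{uv}$ consist of $u$, $v$ and the vertices of all copies of $K_{2,3}$ (not necessarily induced) that contain the edge $uv$. Then every $G[S_{uv}]$ is globally rigid, and some edge satisfies*
$$|S_{uv}|\ \ge\ \frac{2m}{n}-\frac{n^2}{m}.$$
*In particular, if $m\ge n^{3/2}$, then $G$ has a globally rigid induced subgraph on at least $m/n$ vertices.*

The proof uses no closure, clique theorem, characterisation of rigidity or induction. Its only outside ingredient is the Cauchy–Schwarz inequality.

The relevance of $K_{2,3}$ comes from [BT]. The planar drawing below is a geometric form of the edge colouring in [G], and counting paths of length two goes back to Kővári, Sós and Turán [KST]. The new point is that the copies of $K_{2,3}$ through *one edge of the original graph* are enough.

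Section 2 is the entire proof. Sections 3 and 4 are complements and are not needed for it.

## 2. Proof of Theorem 1

**Step 1: $G[S_{uv}]$ is globally rigid.** Let $f,g:S_{uv}\to\mathbb R$ be injective and satisfy (1) on edges. Draw each vertex $x$ in the plane at
$$\bigl(f(x)+g(x),\ f(x)-g(x)\bigr).$$
These points are distinct. Equation (1) says that $f(x)-f(y)=\pm(g(x)-g(y))$, so it holds exactly when $x$ and $y$ lie on a common horizontal or vertical line. In particular, every edge is axis-parallel.

Take a copy of $K_{2,3}$ containing $uv$, and let $x,y$ be its two vertices of degree three. They lie on a common axis-parallel line $\ell$. Otherwise they would be opposite corners of an axis-parallel rectangle, and only the other two corners could be common neighbours. Their common neighbours also lie on $\ell$, since a point off $\ell$ is joined by an axis-parallel segment to only one point of $\ell$.

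Thus the whole copy lies on $\ell$, which must be the line through $u$ and $v$. Hence all of $S_{uv}$ lies on this one axis-parallel line, and (1) holds for all pairs.

**Step 2: some $S_{uv}$ is large.** Let $s=\max|S_{uv}|$. Count the ordered triples $(u,v,w)$ such that $uv$ and $vw$ are edges, allowing $w=u$. Their number is $\sum_v\deg(v)^2\ge 4m^2/n$.

At most $2ms$ triples have $w\in S_{uv}$. If $w\notin S_{uv}$, then $w\ne u$, and $u,w$ have at most two common neighbours, since $v$ and two others would complete a $K_{2,3}$ through $uv$ containing $w$. So at most $2n^2$ triples have $w\notin S_{uv}$. Therefore
$$\frac{4m^2}{n}\le 2ms+2n^2,$$
which is the stated bound. Finally, $m\ge n^{3/2}$ gives $n^2/m\le m/n$. ∎

**Sharpness.** A globally rigid graph is connected. So in a disjoint union of equal cliques, the largest globally rigid subgraph has $2m/n+1$ vertices. The leading constant $2$ is therefore optimal, and for these graphs the bound is off by only $1+n^2/m$.

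**The circle.** The variant for $\mathbb R/\mathbb Z$ remarked on in [BT] also follows. There too, equality of distances means $f(x)-f(y)=\pm(g(x)-g(y))$. The drawing in $(\mathbb R/\mathbb Z)^2$ is injective provided no two points $f(x)$ are antipodal. Given $f$, delete a random member of each antipodal pair. Some outcome keeps at least $(m-n/2)/4$ edges. If $m\ge8n^{3/2}$, Steps 1 and 2 then give at least $m/(8n)$ points whose mutual distances are determined.

## 3. Two extremal complements

### 3.1 A sharp bound at all densities

The same drawing sharpens the two bounds of Portier quoted above. The decomposition into rows and columns is that of Garamvölgyi's criterion, on which Portier also relies, so here we claim only the sharp form of the result.

**Theorem 2.** *Let $k\ge2$ be an integer. If a graph with $n$ vertices and $m$ edges has no globally rigid induced subgraph on more than $k$ vertices, then*
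$$2m\le (k-1)\,n\log_k n.$$
*Equality is attained whenever $n$ is a power of $k$.*

*Proof.* Put $c=(k-1)/\ln k$ and induct on $n$. If $n\le k$, then $2m\le n(n-1)\le cn\ln n$ by the concavity of $\ln$ on $[1,k]$.

If $n>k$, the graph is not globally rigid. Draw it as in Step 1, using maps $f,g$ that witness this. Every edge lies in a row or a column, and no row or column contains all the vertices. Let $a_x$ and $b_x$ be the numbers of vertices in the row and in the column of $x$. A row $R$ and a column $K$ share at most one vertex, so
$$\sum_x a_xb_x\le\sum_{R,K}|R||K|=n^2.$$
Apply the induction hypothesis to each row and column, and then Jensen's inequality:
$$2m\le c\sum_x\ln(a_xb_x)\le cn\ln n.$$

For equality, take the Hamming graph on $[k]^t$, in which two words are adjacent if they differ in exactly one coordinate. It has $2m=(k-1)tn$. Let $f(x)=\sum_i\lambda_ix_i$, where the $\lambda_i$ are linearly independent over $\mathbb Q$. Changing the sign of $\lambda_i$ preserves injectivity and all edge lengths. It changes the distance between any two words that differ both in coordinate $i$ and elsewhere. So only cliques are globally rigid, and cliques have at most $k$ vertices. ∎

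To recover Portier's bounds, assume $m\ge1$ and let $k$ be the largest order of a globally rigid induced subgraph. Since $2(k-1)\le k\log_2k$ for integers $k\ge2$, Theorem 2 gives $k\ge4m/(n\log_2n)$. If $m\ge n^{1+\delta}$, this implies $\ln k\ge(\delta-o(1))\ln n$, and Theorem 2 then gives $k\ge(2\delta-o(1))m/n$.

### 3.2 The clique theorem

Theorem 1 bypasses the clique theorem [BT, Theorem 2], but that result also follows by counting paths of length two. The local step is the one in Metsch's clique lemma (see [BW, Lemma 3.2]). Write $\Gamma(v)$ for the neighbourhood of $v$.

**Theorem 3.** *Let $G$ have $n$ vertices, clique number $\omega$ and average degree $D>k\ge1$. If every two non-adjacent vertices have at most $k$ common neighbours, then*
$$\omega\ge D-\frac{2kn}{D-k}.$$

*Proof.* There are at most $kn^2$ ordered induced paths $(u,v,w)$. Fix $v$, and consider the vertices $u\in\Gamma(v)$ with fewer than $(\deg v-k)/2$ non-neighbours in $\Gamma(v)\setminus\{u\}$. They form a clique, since two non-adjacent ones would have more than $k$ common neighbours. Hence $v$ is the middle vertex of at least $\varphi(\deg v)$ of the paths, where
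$$\varphi(t)=\tfrac12\max(t-\omega,0)\max(t-k,0).$$
The function $\varphi$ is convex, so $\varphi(D)\le kn$, as required. ∎

If $D\ge3\sqrt{kn}$, then $k\le D^2/(9n)<D/9$, and we get $\omega\ge3D/4$. The statement in [BT] assumes $D\ge16\sqrt{kn}$ and concludes that $\omega\ge D/8$.

## 4. Randomly revealed distances

Fix $d\ge1$. Let $V=(v_1,\dots,v_n)$ be distinct points of $\mathbb R^d$, and let $G\sim G(n,p)$. A configuration $U=(u_1,\dots,u_n)$ in $\mathbb R^d$ is *compatible* if $|u_i-u_j|=|v_i-v_j|$ for every edge $ij$. A set $A\subseteq[n]$ is *reconstructable* if this equality holds for all $i,j\in A$ and all compatible configurations $U$ of distinct points.

**Theorem 4** ([BT, Theorems 3 and 4]). *The following hold with high probability (w.h.p.), uniformly in $V$.*

*(a) Fix $0<\tau<1$ and $C>1/(1-\tau)$. Suppose that every set of more than $\tau n$ of the points affinely spans $\mathbb R^d$, and that $p=C\ln n/n$. Then every compatible $U$ is congruent to $V$.*

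*(b) If $pn\to\infty$, some reconstructable set has size $n-o(n)$. If $pn\to0$, every reconstructable set has size $o(n)$.*

For $d=1$, the spanning hypothesis holds for each $\tau$ once $n\ge1/\tau$, so every $C>1$ works. Finer results for $d=1$ appear in [GIMPS, MNPS, P].

We keep the two-stage strategy of [BT], and our loose sets below are their bad sets. We make three changes. Lemma 5 replaces Warren's theorem, VC-dimension and the $\varepsilon$-net theorem by linear algebra. A rank bound replaces their construction of reference points. One extremal choice replaces their induction on dimension.

The dimension count in the next lemma is in the spirit of Rónyai, Babai and Ganapathy [RBG].

**Lemma 5.** *Let $F_1,\dots,F_L$ be real polynomials of degree at most $2$ in $N$ variables, and let $0<b\le L$. Let $Z\subseteq\mathbb R^N$ be the set of points at which at least $b$ of them are non-zero. Select each $F_i$ independently with probability $p$. Then the selected polynomials have a common zero in $Z$ with probability at most $2^Ne^{-pb/4}$.*

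*Proof.* For $S\subseteq\mathbb R^N$, let $h_j(S)$ be the dimension of the space of functions on $S$ given by polynomials of degree at most $j$, with $h_j=0$ for $j<0$. Put
$$\Phi(S)=\sum_{j\ge0}2^{-j-1}h_j(S).$$
Then $\Phi(\emptyset)=0$. For non-empty $S$ we have $1\le h_j(S)\le\binom{N+j}{j}$, so $1\le\Phi(S)\le2^N$.

Let $S\subseteq Z$, and let $F=F_i$ for a uniformly random index $i$. Split $S$ into $S_0$, where $F=0$, and $S_1$, where $F\ne0$. Restriction from $S$ to $S_0$ kills the functions $FQ$ with $\deg Q\le j-2$. These form a space of dimension $h_{j-2}(S_1)$, because $FQ$ vanishes on $S$ exactly when $Q$ vanishes on $S_1$. Thus $h_j(S_0)\le h_j(S)-h_{j-2}(S_1)$, and so
$$\Phi(S_0)\le\Phi(S)-\tfrac14\Phi(S_1).$$

For each $j$, fix $h_j(S)$ points of $S$ whose evaluation functionals on polynomials of degree at most $j$ are linearly independent. Each lies in $S_1$ with probability at least $b/L$. Hence $\mathbb E\,h_j(S_1)\ge(b/L)h_j(S)$, and
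$$\mathbb E\,\Phi(S_0)\le\Bigl(1-\frac b{4L}\Bigr)\Phi(S).$$

Start from $S=Z$ and make $t$ independent draws, replacing $S$ by $S_0$ each time. By Markov's inequality, a common zero survives with probability at most $2^N(1-\frac b{4L})^t$. If $t$ is Poisson with mean $pL$, this bound averages to $2^Ne^{-pb/4}$, and each index is drawn independently with probability $1-e^{-p}\le p$. Selecting more polynomials can only remove common zeros. ∎

**Lemma 6.** *Fix $0<\gamma<1$, and let $pn\to\infty$. W.h.p., every compatible $U$ can be moved by an isometry so that $u_i=v_i$ for all but at most $\gamma n$ indices.*

*Proof.* Put $\rho=\gamma/(2d+3)$ and $F_{ij}(U)=|u_i-u_j|^2-|v_i-v_j|^2$. Apply Lemma 5 to the $F_{ij}$ with $i<j$, taking $N=dn$ and $b=\rho^2n^2/2$. Outside an event of probability at most $2^{dn}e^{-\rho^2pn^2/8}=o(1)$, the symmetric matrix $(F_{ij}(U))$ has fewer than $\rho^2n^2$ non-zero entries for every compatible $U$. This matrix has rank at most $2d+2$, since
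$$F_{ij}=c_i+c_j-2u_i\cdot u_j+2v_i\cdot v_j,\qquad c_i=|u_i|^2-|v_i|^2.$$

At most $\rho n$ rows have more than $\rho n$ non-zero entries. The other rows are spanned by at most $2d+2$ of their number, so they all vanish outside a set of at most $(2d+2)\rho n$ columns. Discard the indices of these exceptional rows and columns, at most $\gamma n$ in all. On the remaining indices $U$ and $V$ have the same distances, so they differ there by an isometry of $\mathbb R^d$. ∎

**Loose sets.** Let $W$ be the affine hull of $V$. Call $M\subseteq[n]$ *loose* if, for each $i\in M$, the points $v_j$ with $j\in\Gamma(i)\setminus M$ do not affinely span $W$. A union of loose sets is loose. We need two further facts.

**(L1)** *If $U$ is compatible, then $M=\{i:u_i\ne v_i\}$ is loose.*

Indeed, for $i\in M$ and $j\in\Gamma(i)\setminus M$, the point $v_j=u_j$ lies on the perpendicular bisector of $u_i$ and $v_i$. This hyperplane misses $v_i\in W$.

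**(L2)** *Suppose that every proper affine subspace of $W$ contains at most $\tau n$ of the points, and that $\theta=1-\tau-2\gamma>0$. Then a given set $M$ with $|M|\le2\gamma n$ is loose with probability at most $q^{|M|}$, where $q=(1+pn)^de^{-\theta pn}$.*

Indeed, suppose the neighbours of $i\in M$ outside $M$ span a proper subspace $H$ of $W$, possibly empty. Then some $r\le d$ of them span $H$. Moreover, $i$ is adjacent to none of the indices $j\notin M$ with $v_j\notin H$, and there are at least $\theta n$ such indices. This has probability at most $\sum_{r=0}^d\binom nrp^r(1-p)^{\theta n}\le q$. These events are independent for different $i\in M$, since they concern disjoint sets of pairs.

*Proof of Theorem 4(a).* Choose $\gamma>0$ so small that $C\theta>1$. Then $nq\to0$. By (L2), a non-empty loose set of size at most $\gamma n$ exists with probability at most $(1+q)^n-1=o(1)$. Lemma 6 and (L1) finish the proof. ∎

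*Proof of Theorem 4(b).* Let $pn\to\infty$, and fix $0<\varepsilon<1/(2d)$. Choose a non-empty affine subspace $W$ of $\mathbb R^d$ maximising
$$|V\cap W|-\varepsilon n\dim W,$$
and put $n'=|V\cap W|$. Comparison with $\mathbb R^d$ gives $n'\ge(1-d\varepsilon)n$. By maximality, every proper affine subspace of $W$ contains at most $n'-\varepsilon n\le(1-\varepsilon)n'$ of the points. In particular, $V\cap W$ spans $W$.

Keep only these $n'$ points and the edges between them. A set reconstructable from this information is also reconstructable from all of $G$. Apply (L2) with $n'$ in place of $n$, with $\tau=1-\varepsilon$ and with $\gamma=\varepsilon/3$, so that $q\to0$. A loose set with size in $(\gamma n',2\gamma n']$ exists with probability at most $2^{n'}q^{\gamma n'}=o(1)$.

If there is no such set, the loose sets of size at most $\gamma n'$ are closed under unions. They then all lie in one set $X$ with $|X|\le\gamma n'$. By Lemma 6 and (L1), w.h.p. the retained indices outside $X$ form a reconstructable set. It has size at least $(1-(d+1)\varepsilon)n$. All the estimates are uniform in $V$, so we may let $\varepsilon\to0$ sufficiently slowly.

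If $pn\to0$, then w.h.p. $G$ has $o(n)$ edges, so all but $o(n)$ vertices are isolated. An isolated vertex can be moved freely, so it lies in no reconstructable set of size at least two. ∎
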